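\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,dx}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Viscosity and weak solutions: a short proof]{A short proof of the equivalence of viscosity and weak solutions for the normalized $p(x)$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Siltakoski's theorem that, for a Lipschitz exponent with $\inf p>1$, the viscosity solutions of the normalized $p(x)$-Laplace equation are exactly the weak solutions of the strong $p(x)$-Laplace equation. The main observation is that inf-convolution with a cone preserves viscosity supersolutions without any error, although the equation depends on $x$. The proof also gives the equivalence for continuous supersolutions.
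\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \emph{normalized $p(x)$-Laplace equation}
\begin{equation}\label{eq:N}
-\Delta^N_{p(x)}u:=-\Delta u-(p(x)-2)\frac{\langle D^2u\,Du,Du\rangle}{|Du|^2}=0,
\end{equation}
which arises from tug-of-war games whose probabilities vary in space \cite{AHP17}. Its solutions are understood in the viscosity sense. Formal multiplication by $|Du|^{p(x)-2}$ turns it into the \emph{strong $p(x)$-Laplace equation}
\begin{equation}\label{eq:S}
-\Delta^S_{p(x)}u:=-\dv\big(|Du|^{p(x)-2}Du\big)+|Du|^{p(x)-2}\log(|Du|)\,Du\cdot Dp=0
\end{equation}
of Adamowicz and H\"ast\"o \cite{AH10,AH11}, whose solutions are understood in the weak sense.

Siltakoski \cite{Sil18} proved that the two equations have the same solutions if $p$ is Lipschitz and $\inf p>1$. Our aim is a simpler proof of this result, which is Theorem \ref{thm:main} below. The hypotheses and the definitions are those of \cite{Sil18}.

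The harder direction leads from viscosity solutions to weak solutions. In \cite{Sil18} a supersolution is approximated by inf-convolutions, and the error caused by the $x$-dependence is estimated with the theorem of sums. The gradients of the approximations are shown to converge weakly and then strongly, and a further argument treats the logarithmic term. Most of these steps distinguish between $p(x)<2$ and $p(x)\ge2$. We replace them with three observations.

First, the error can be computed directly. In Lemma \ref{lem:stretch} we stretch the test function in the direction of its gradient and apply Taylor's formula. For an inf-convolution with a radial kernel $g(|x-y|)$, the error is a multiple of $g''$. In particular, \emph{there is no error when the kernel is a cone}.

Second, if the supersolution is Lipschitz, then the gradients of its usual inf-convolutions are bounded and converge almost everywhere, for a reason unrelated to the equation. So the Lipschitz case, Lemma \ref{lem:lip}, ends with dominated convergence.

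Third, the inf-convolution of a general supersolution $u$ with the cone of slope $k$ is a Lipschitz supersolution that has slope exactly $k$ wherever it differs from $u$. By the Caccioppoli estimate this happens only on a set of small measure. At almost every point the approximations and their gradients are therefore eventually independent of $k$, and Theorem \ref{thm:vw} follows.

No theorem of sums, weak compactness or approximation theory in variable exponent spaces is needed, and all values of $p(x)$ are treated together. For the opposite direction, \cite{Sil18} relies on the $C^1$ regularity of weak solutions due to Zhang and Zhou \cite{ZZ12}. Our Theorem \ref{thm:wv} needs only continuity, and so it covers continuous supersolutions. The continuity of weak solutions is the only fact about either equation that we quote in proving the equivalence.

Equivalence theorems of this type go back to Ishii \cite{Ish95} for linear equations and to Juutinen, Lindqvist and Manfredi \cite{JLM01} for the $p$-Laplacian. The $p(x)$-Laplacian in divergence form was treated in \cite{JLP10}. Julin and Juutinen \cite{JJ12} found the direct method on which \cite{Sil18} and the later variable exponent papers \cite{FF22,MO21} are based. We keep two of their ideas in Lemma \ref{lem:lip}: the kernel $|x-y|^q$ with large $q$, and the combination of Alexandrov's theorem, mollification and Fatou's lemma. The stretching in Lemma \ref{lem:stretch} is an elementary counterpart of testing the matrix inequality of \cite{CIL92} with square roots of the coefficients, which is done in \cite{Sil18} with the same factors $\sqrt{p-1}$. The Caccioppoli estimate is the standard one, also used there. Inf-convolution with a cone is the classical Pasch--Hausdorff envelope \cite{RW98}, and we use it in the spirit of the Lipschitz truncation of Acerbi and Fusco \cite{AF84}. That Lipschitz continuity helps to control the error of an inf-convolution is also pointed out in \cite{LPS25}, for Trudinger's equation.

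Section 2 fixes the function spaces, and Section 3 the notions of solution. Section 4 leads from weak to viscosity solutions. Section 5 proves the converse and ends with the equivalence theorem.

\section{Variable exponent Sobolev spaces}

Throughout, $\Omega\subset\R^N$ is open and bounded, and $p:\Omega\to\R$ is Lipschitz with
\[
1<p^-:=\inf_\Omega p\le\sup_\Omega p=:p^+<\infty.
\]
A weakly differentiable function $u$ belongs to $W^{1,p(\cdot)}(\Omega)$ if $|u|^{p(x)}+|Du|^{p(x)}$ is integrable in $\Omega$, and to $W^{1,p(\cdot)}_{loc}(\Omega)$ if this function is locally integrable. A \emph{test function} is a non-negative $\varphi\in W^{1,p(\cdot)}(\Omega)$ with compact support in $\Omega$. We need only one property of these spaces.

\begin{lem}\label{lem:sob}
Let $\kappa:=1+\frac1{2N}$. Then $\varphi^{\kappa p(x)}$ is integrable for every test function $\varphi$.
\end{lem}

\begin{proof}
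Cover $\supp\varphi$ by finitely many balls $B\Subset\Omega$ so small that $\kappa\sup_Bp\le(1+\frac1N)s$, where $s:=\inf_Bp$. The ordinary Sobolev embedding gives $\varphi\in W^{1,s}(B)\subset L^{(1+1/N)s}(B)$.
\end{proof}

We also use the following classical facts, see \cite{EG15}. A Lipschitz function is differentiable almost everywhere, and its derivative is its weak gradient (Rademacher). A concave function has a second order Taylor expansion at almost every point (Alexandrov). The gradients of two Sobolev functions agree almost everywhere on the set where the functions agree. Young's inequality is used in the form
\begin{equation}\label{eq:young}
st\le\sigma s^{\frac r{r-1}}+\sigma^{1-r}t^r\qquad(s,t\ge0,\ \sigma>0,\ r>1).
\end{equation}

\section{The normalized and strong equations}

Define continuous maps $A,b:\Omega\times\R^N\to\R^N$ by
\[
A(x,\xi):=|\xi|^{p(x)-2}\xi,\qquad b(x,\xi):=\log(|\xi|)\,A(x,\xi),
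\]
with the value $0$ at $\xi=0$. Since $p^->1$ and $\kappa>1$, we have
\begin{equation}\label{eq:growth}
|b(x,\xi)|\le C\big(1+|\xi|^{p(x)-1/\kappa}\big).
\end{equation}
For a test function $\varphi$ we abbreviate
\[
H_\varphi(x,\xi):=A(x,\xi)\cdot D\varphi(x)+b(x,\xi)\cdot Dp(x)\,\varphi(x).
\]

\begin{defn}
A function $u\in W^{1,p(\cdot)}_{loc}(\Omega)$ is a \emph{weak supersolution} of \eqref{eq:S} if
\[
\int_\Omega H_\varphi(x,Du)\dx\ge0\quad\text{for every test function }\varphi.
\]
It is a \emph{weak solution} if both $u$ and $-u$ are weak supersolutions.
\end{defn}

The integral converges absolutely by \eqref{eq:dom} below.

\begin{lem}\label{lem:vitali}
Let $\varphi$ be a test function, and let $\xi_k:\supp\varphi\to\R^N$ be measurable. If $\xi_k\to\xi$ almost everywhere and $\sup_k\int_{\supp\varphi}|\xi_k|^{p(x)}\dx<\infty$, then $H_\varphi(x,\xi_k)\to H_\varphi(x,\xi)$ in $L^1(\supp\varphi)$.
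\end{lem}

\begin{proof}
By \eqref{eq:growth} and by \eqref{eq:young} with $r=p(x)$ and $r=\kappa p(x)$, for every $\sigma>0$ we have
\begin{equation}\label{eq:dom}
|H_\varphi(x,\eta)|\le\sigma|\eta|^{p(x)}+C_\sigma\big(1+|D\varphi|^{p(x)}+\varphi^{\kappa p(x)}\big)\quad\text{for all }\eta\in\R^N.
\end{equation}
The last term is integrable by Lemma \ref{lem:sob}. As $\sigma$ is arbitrary, the functions $H_\varphi(x,\xi_k)$ are equi-integrable, and Vitali's convergence theorem applies.
\end{proof}

For $\eta\ne0$ and a symmetric matrix $X$, put
\[
F(x,\eta,X):=-\tr X-(p(x)-2)\frac{\langle X\eta,\eta\rangle}{|\eta|^2}.
\]
In orthonormal coordinates whose last axis is parallel to $\eta$, this reads
\begin{equation}\label{eq:coord}
-F(x,\eta,X)=\sum_{i<N}X_{ii}+(p(x)-1)X_{NN}.
\end{equation}
In particular $-F$ is non-decreasing in $X$. We write $(\eta,X)\in J^{2,-}u(x)$ if
\[
u(x+h)\ge u(x)+\eta\cdot h+\tfrac12\langle Xh,h\rangle+o(|h|^2)\quad\text{as }h\to0.
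\]

\begin{defn}
Let $U\subset\Omega$ be open. A lower semicontinuous function $u:U\to\R$ is a \emph{viscosity supersolution} of \eqref{eq:N} in $U$ if $F(x,\eta,X)\ge0$ for all $x\in U$ and all $(\eta,X)\in J^{2,-}u(x)$ with $\eta\neq0$. It is a \emph{viscosity solution} if both $u$ and $-u$ are viscosity supersolutions.
\end{defn}

The two equations are linked by the chain rule. If $f$ is smooth, then $A(x,Df)$ is locally Lipschitz in $\{Df\ne0\}$, and almost everywhere in this set
\begin{equation}\label{eq:chain}
\dv A(x,Df)=-|Df|^{p(x)-2}F(x,Df,D^2f)+b(x,Df)\cdot Dp.
\end{equation}

\section{From weak solutions to viscosity solutions}

As in \cite{JLP10,Sil18}, we lift a touching function slightly and compare it with $u$. In \cite{Sil18} the logarithmic term is controlled by the continuity of $Du$. Here it is absorbed into the monotone term, which is possible because the resulting test function is uniformly small.

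\begin{thm}\label{thm:wv}
A continuous weak supersolution of \eqref{eq:S} is a viscosity supersolution of \eqref{eq:N}.
\end{thm}

\begin{proof}
Suppose that $(\eta,X)\in J^{2,-}u(x_0)$, $\eta\ne0$ and $F(x_0,\eta,X)<0$. Subtracting a small multiple of the identity from $X$, we obtain a quadratic polynomial $P$ with $P(x_0)=u(x_0)$, a ball $B\Subset\Omega$ centered at $x_0$, and $c>0$ such that
\[
P<u\ \text{ in }\overline B\setminus\{x_0\},\qquad DP\ne0\ \text{ and }\ |DP|^{p(x)-2}F(x,DP,D^2P)\le-2c\ \text{ in }\overline B.
\]
On $\overline B\times\R^N$ consider the continuous functions
\begin{align*}
M(x,\xi)&:=\big(A(x,\xi)-A(x,DP(x))\big)\cdot\big(\xi-DP(x)\big),\\
R(x,\xi)&:=\|Dp\|_{\infty}\,\big|b(x,\xi)-b(x,DP(x))\big|.
\end{align*}
By the strict convexity of $|\cdot|^{p(x)}$, we have $M>0$ unless $\xi=DP(x)$. Hence $R/M$ is continuous on the closed set $\{R\ge c\}$. It tends to zero as $|\xi|\to\infty$, uniformly in $x$, by \eqref{eq:growth} and because $M\ge\frac12|\xi|^{p(x)}$ for large $|\xi|$. So it is bounded on that set, and there is $C_0>0$ with
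\begin{equation}\label{eq:absorb}
R\le c+C_0M\quad\text{in }\overline B\times\R^N.
\end{equation}

Choose $0<l<\min_{\partial B}(u-P)$ with $C_0l\le1$. Let $\varphi:=\max(P+l-u,0)$ in $B$ and $\varphi:=0$ elsewhere. This is a continuous test function with $\varphi\le l=\varphi(x_0)$. Integration by parts and \eqref{eq:chain} give $\int_BH_\varphi(x,DP)\dx\le-2c\int_B\varphi\dx$. Since $u$ is a weak supersolution and $D\varphi=DP-Du$ in $\{\varphi>0\}$, it follows that
\begin{align*}
2c\int_B\varphi\dx&\le\int_B\big(H_\varphi(x,Du)-H_\varphi(x,DP)\big)\dx\\
&\le\int_{\{\varphi>0\}}\big(R(x,Du)\,\varphi-M(x,Du)\big)\dx\le c\int_B\varphi\dx,
\end{align*}
where the last step uses \eqref{eq:absorb} and $C_0\varphi\le1$. This is a contradiction, as $\int_B\varphi\dx>0$.
\end{proof}

\section{From viscosity solutions to weak solutions}

We use inf-convolutions $v(x)=\inf_y\{u(y)+g(|x-y|)\}$ with two different kernels $g$. The following lemma serves for both. In it, $y$ plays the role of a point where the infimum is attained.

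\begin{lem}\label{lem:stretch}
Let $u$ be a viscosity supersolution of \eqref{eq:N} in $U$, let $x,y\in U$ be distinct, and let $g\in C^2(0,\infty)$ with $g'>0$. Suppose that a function $v$ satisfies
\begin{equation}\label{eq:touch}
v(x')\le u(y')+g(|x'-y'|)\quad\text{for $(x',y')$ near $(x,y)$, with equality at $(x,y)$.}
\end{equation}
Put $t:=|x-y|$ and $e:=(x-y)/t$. Then every $(\eta,X)\in J^{2,-}v(x)$ satisfies $\eta=g'(t)e$, $\langle Xe,e\rangle\le g''(t)$ and
\begin{equation}\label{eq:error}
-F(x,\eta,X)\le\Big(\sqrt{p(x)-1}-\sqrt{p(y)-1}\Big)^2g''(t).
\end{equation}
\end{lem}

\begin{proof}
The function $u(y)+g(|\cdot-y|)$ touches $v$ from above at $x$, which gives the first two claims. For the third, choose orthonormal coordinates with $e_N=e$ and set
\[
\lambda:=\sqrt{\frac{p(x)-1}{p(y)-1}},\qquad Sh:=(h_1,\dots,h_{N-1},\lambda h_N).
\]
The points $x'=x+Sh$ and $y'=y+h$ satisfy $x'-y'=(t+(\lambda-1)h_N)e$. Thus \eqref{eq:touch} and Taylor's formula give, as $h\to0$,
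\begin{align*}
u(y+h)-u(y)&\ge v(x+Sh)-v(x)-g\big(t+(\lambda-1)h_N\big)+g(t)\\
&\ge g'(t)h_N+\tfrac12\langle XSh,Sh\rangle-\tfrac12(\lambda-1)^2g''(t)h_N^2+o(|h|^2).
\end{align*}
Hence $(\eta,Y)\in J^{2,-}u(y)$ for $Y:=SXS-(\lambda-1)^2g''(t)\,e\otimes e$. Since $\eta\ne0$, we conclude from \eqref{eq:coord} that
\begin{align*}
0\ge-F(y,\eta,Y)&=\sum_{i<N}X_{ii}+(p(y)-1)\big(\lambda^2X_{NN}-(\lambda-1)^2g''(t)\big)\\
&=-F(x,\eta,X)-(p(y)-1)(\lambda-1)^2g''(t).
\end{align*}
This is \eqref{eq:error}.
\end{proof}

We first apply the lemma to Lipschitz supersolutions, with the power kernel of \cite{JJ12}.

\begin{lem}\label{lem:lip}
Let $w:\R^N\to\R$ be Lipschitz and a viscosity supersolution of \eqref{eq:N} in $U$. Then $\int_UH_\varphi(x,Dw)\dx\ge0$ for every test function $\varphi$ with support in $U$.
\end{lem}

\begin{proof}
Let $L$ be a Lipschitz constant of $w$, and fix $q>2$ with $(q-1)(p^--1)\ge2$. Constants $C$ below depend only on $N$, $p$, $q$ and $L$. For $\varepsilon\in\{1,\frac12,\frac13,\dots\}$ define
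\[
v(x)=v_\varepsilon(x):=\min_{z\in\R^N}\Big\{w(x-\varepsilon z)+\frac\varepsilon q|z|^q\Big\}.
\]
This is the inf-convolution of $w$ with the kernel $g(t)=t^q/(q\varepsilon^{q-1})$, written in terms of $y=x-\varepsilon z$. Let $z=z_\varepsilon(x)$ be a minimizer. Comparison with $z=0$ shows that $|z|\le C$. We take $\varepsilon$ so small that $y\in U$ whenever $x\in\supp\varphi$.

The function $v$ is $L$-Lipschitz, being an infimum of such functions. It is touched from above at $x$ by $w(y)+g(|\cdot-y|)$, so
\begin{equation}\label{eq:grad}
Dv(x)=|z|^{q-2}z\quad\text{wherever $v$ is differentiable.}
\end{equation}
Using $z\pm h/\varepsilon$ as competitors at $x\pm h$, we get
\[
v(x+h)+v(x-h)-2v(x)\le C|h|^2/\varepsilon\quad\text{for }|h|\le\varepsilon.
\]
Thus the standard mollifications $f_j$ of $v$ satisfy $|Df_j|\le L$ and $D^2f_j\le(C/\varepsilon)I$. In particular $v-C|x|^2/\varepsilon$ is concave, so $v$ has a second order Taylor expansion at almost every point. Mollifying this expansion shows that $(Df_j,D^2f_j)\to(Dv,D^2v)$ at each such point.

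\textbf{(Step 1)} We claim that $Dv_\varepsilon\to Dw$ almost everywhere. Let $w$ and all the $v_\varepsilon$ be differentiable at $x$. The bounded vectors $z_\varepsilon(x)$ minimize the functions
\[
z\mapsto\frac{w(x-\varepsilon z)-w(x)}{\varepsilon}+\frac{|z|^q}q,
\]
which converge locally uniformly to $-Dw(x)\cdot z+|z|^q/q$. Every limit point $z_0$ of $z_\varepsilon(x)$ minimizes the latter function, so that $|z_0|^{q-2}z_0=Dw(x)$. The claim follows from \eqref{eq:grad}.

\textbf{(Step 2)} We integrate by parts after cutting off small gradients. Fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$, and put $\delta:=\varepsilon^{2(q-1)}$. With $s=|\xi|/\delta$ and $e=\xi/|\xi|$, define
\[
G(x,\xi,X):=|\xi|^{p(x)-2}\big(-\chi(s)F(x,\xi,X)+s\chi'(s)\langle Xe,e\rangle\big),
\]
and $G(x,0,X):=0$. This function is continuous, non-decreasing in $X$, and zero for $|\xi|\le\delta/2$. The field $\chi(|Df_j|/\delta)A(x,Df_j)$ is locally Lipschitz in $\Omega$. By \eqref{eq:chain}, its divergence is $G(x,Df_j,D^2f_j)+\chi(|Df_j|/\delta)\,b(x,Df_j)\cdot Dp$. Therefore
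\[
\int_U\chi(|Df_j|/\delta)H_\varphi(x,Df_j)\dx=-\int_UG(x,Df_j,D^2f_j)\,\varphi\dx.
\]
Here $G(x,Df_j,D^2f_j)\le G(x,Df_j,(C/\varepsilon)I)$, which is bounded independently of $j$. Dominated convergence on the left and Fatou's lemma on the right give
\begin{equation}\label{eq:fatou}
\int_U\chi(|Dv|/\delta)H_\varphi(x,Dv)\dx\ge-\int_UG(x,Dv,D^2v)\,\varphi\dx.
\end{equation}

\textbf{(Step 3)} We show that $G(x,Dv,D^2v)\le C\varepsilon$ almost everywhere in $\supp\varphi$. It suffices to consider a point where $v$ has a second order expansion and $Dv\ne0$. There $t:=|x-y|=\varepsilon|z|>0$ and $g''(t)=(q-1)|Dv|/t$ by \eqref{eq:grad}. Since $\sqrt{p-1}$ is Lipschitz, Lemma \ref{lem:stretch} yields
\[
-F(x,Dv,D^2v)\le Ct|Dv|\quad\text{and}\quad\langle D^2v\,e,e\rangle\le C|Dv|/t.
\]
Consequently
\[
G(x,Dv,D^2v)\le C|Dv|^{p(x)-1}\,t+C\,\frac{|Dv|^{p(x)-1}}{t}\,\mathbf 1_{\{|Dv|\le\delta\}}.
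\]
The first term is at most $C\varepsilon$, because $|Dv|\le L$ and $t\le C\varepsilon$. If $|Dv|\le\delta$, then $|z|\le\varepsilon^2$, and the choice of $q$ gives $|Dv|^{p(x)-1}=|z|^{(q-1)(p(x)-1)}\le|z|^2$. So the second term is at most $C|z|/\varepsilon\le C\varepsilon$.

The right-hand side of \eqref{eq:fatou} is thus at least $-C\varepsilon\int_U\varphi\dx$. Let $\varepsilon\to0$. The integrand on the left is dominated by $C(\varphi+|D\varphi|)$. By Step 1 it tends to $H_\varphi(x,Dw)$ almost everywhere, also where $Dw=0$, since $H_\varphi(x,0)=0$. The lemma follows by dominated convergence.
\end{proof}

We now remove the Lipschitz assumption by applying Lemma \ref{lem:stretch} to cones.

\begin{thm}\label{thm:vw}
A locally bounded viscosity supersolution of \eqref{eq:N} in $\Omega$ is a weak supersolution of \eqref{eq:S}.
\end{thm}

\begin{proof}
Fix open sets $\Omega'\Subset U\Subset V\Subset\Omega$. For $k\in\mathbb N$ define
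\[
u_k(x):=\min_{y\in\overline V}\{u(y)+k|x-y|\},\qquad E_k:=\{x\in U:u_k(x)<u(x)\}.
\]
The minimum exists by lower semicontinuity. The function $u_k$ is $k$-Lipschitz in $\R^N$, and $\min_{\overline V}u\le u_k\le u_{k+1}\le u$ in $\overline V$. If $x\in U$ and $y$ is a minimizer, then $k|x-y|\le\osc_{\overline V}u$. We consider only $k$ so large that this forces $y\in V$.

\textbf{(Step 1)} The function $u_k$ is a viscosity supersolution in $U$. Indeed, if $x\in U\setminus E_k$, then $J^{2,-}u_k(x)\subset J^{2,-}u(x)$. If $x\in E_k$, then $y\ne x$, and Lemma \ref{lem:stretch} applies with $g(t)=kt$, for which $g''=0$. In the latter case $u(y)+k|\cdot-y|$ touches $u_k$ from above at $x$, so we also have
\begin{equation}\label{eq:slope}
|Du_k|=k\quad\text{almost everywhere in }E_k.
\end{equation}
By Lemma \ref{lem:lip},
\begin{equation}\label{eq:uk}
\int_UH_\varphi(x,Du_k)\dx\ge0\quad\text{for every test function $\varphi$ with support in }U.
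\end{equation}

\textbf{(Step 2)} Take $\zeta\in C_0^\infty(U)$ with $0\le\zeta\le1$ and $\zeta=1$ in $\Omega'$, and put $m:=p^+$. The choice $\varphi=(\sup_{\overline V}u-u_k)\zeta^m$ in \eqref{eq:uk} gives
\[
\int_U\zeta^m|Du_k|^{p(x)}\dx\le C\int_U\big(\zeta^{m-1}|Du_k|^{p(x)-1}+\zeta^m|b(x,Du_k)|\big)\dx,
\]
with $C$ independent of $k$. Note that $(m-1)\frac{p(x)}{p(x)-1}\ge m$. By \eqref{eq:young} and \eqref{eq:growth}, the integrand on the right is therefore at most $\sigma\zeta^m|Du_k|^{p(x)}+C_\sigma$ for any $\sigma>0$. Taking $\sigma$ small, we obtain
\begin{equation}\label{eq:energy}
\int_{\Omega'}|Du_k|^{p(x)}\dx\le C.
\end{equation}

\textbf{(Step 3)} By \eqref{eq:slope} and \eqref{eq:energy}, the measure of $E_k\cap\Omega'$ is at most $C/k$. For $l\ge k$ we have $u_l=u_k=u$ in $\Omega'\setminus E_k$, and hence $Du_l=Du_k$ almost everywhere there. So at almost every point of $\Omega'$ the sequence $(u_k,Du_k)$ is eventually constant, with a value of the form $(u,\xi)$. The convergence also holds in $L^1(\Omega')$, because the $u_k$ are uniformly bounded and the $Du_k$ are bounded in $L^{p^-}(\Omega')$. Thus $\xi$ is the weak gradient of $u$, and $u\in W^{1,p(\cdot)}(\Omega')$ by \eqref{eq:energy} and Fatou's lemma.

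For a test function $\varphi$ with support in $\Omega'$, Lemma \ref{lem:vitali} lets us pass to the limit in \eqref{eq:uk}, which gives $\int_\Omega H_\varphi(x,Du)\dx\ge0$. Since $\Omega'\Subset\Omega$ was arbitrary, the proof is complete.
\end{proof}

It remains to combine the two directions. Zhang and Zhou \cite{ZZ12} proved that, if $p$ is Lipschitz and $1<p^-\le p^+<\infty$, every weak solution of \eqref{eq:S} agrees almost everywhere with a function that is locally $C^{1,\alpha}$ for some $\alpha\in(0,1)$. As in \cite{Sil18}, a weak solution is identified with this representative. In the next theorem we use only that it is continuous.

\begin{thm}\label{thm:main}
Let $p$ be Lipschitz with $\inf_\Omega p>1$. Then the viscosity solutions of \eqref{eq:N} in $\Omega$ are exactly the weak solutions of \eqref{eq:S} in $\Omega$. Moreover, a continuous function is a viscosity supersolution of \eqref{eq:N} if and only if it is a weak supersolution of \eqref{eq:S}.
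\end{thm}

\begin{proof}
The second statement follows from Theorems \ref{thm:wv} and \ref{thm:vw}. Solutions of both kinds are continuous, so the first follows by applying the second to $u$ and $-u$.
\end{proof}

With the full result of \cite{ZZ12} we recover the regularity statement of \cite{Sil18}. A direct proof of it by viscosity methods was later given in \cite{Sil21}.

\begin{cor}
Viscosity solutions of \eqref{eq:N} have locally H\"older continuous gradients.
\end{cor}

\end{document}
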